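# Stage-bounded analysis for concurrent programs with two recursive threads

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stage-bounded analysis explores the runs of a shared-memory program in which the right to write changes hands a bounded number of times, while reads and context switches are unrestricted. Atig, Bouajjani, Narayan Kumar and Saivasan (2014) showed that the resulting reachability problem is decidable for one pushdown thread and any number of counter threads, and undecidable for two pushdown threads and one counter thread. The case of two pushdown threads was left open. We prove that it is decidable, even with any number of additional finite-state threads, and that it is $\mathbf F_{\omega^\omega}$-complete. The proof uses subword closures to reduce the threads to cyclic systems of subword inequalities, whose decidable shapes we characterize exactly. This also gives an exact decidability criterion for any number of recursive threads that communicate in pairs across two teams.

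## Introduction

Reachability is undecidable for two recursive threads that share a finite memory [Ram00]. Context-bounding [QR05] restores decidability by limiting the number of switches between threads. It also limits the information that the threads can exchange, since each switch transmits a single memory value.

Stage-bounding [ABKS14] is more liberal. A *stage* is a part of a run in which only one thread writes. The other threads keep running and may read at any time. A single stage can therefore contain arbitrarily many context switches and transmit arbitrarily long messages.

The results of [ABKS14] classify stage-bounded reachability by the kinds of threads involved, with one gap. The problem is NP-complete for finite-state threads. It is in NEXPTIME for one pushdown thread together with one-counter threads. It is undecidable for two pushdown threads together with one counter thread. For exactly two pushdown threads it was shown not to be primitive recursive, and its decidability was left open.

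We close this gap: **stage-bounded reachability for two pushdown threads and any number of finite-state threads is decidable and $\mathbf F_{\omega^\omega}$-complete** (Theorem 5.1).

Our starting point is the method of Atig, Bouajjani and Qadeer [ABQ11] for dynamic thread creation. A spawned thread need never be scheduled, so they replace each recursive thread, with no loss of precision, by the regular downward closure of its behaviors. In our setting, a written value need never be read. The difficulty is that a thread also reads, so its behaviors must be closed downward in some stages and upward in others. This mixed closure is not regular in general. We show that regular closures still remove every use of the stack except one: relating what a thread reads in one stage to what it writes in another.

What remains is an *embedding network*, a graph of finite transducers connected by subword inequalities. The graph has cycles, and such networks are undecidable in general. We prove that they are decidable exactly for the *untwisted* shapes, those in which every cycle has a well-defined left side and right side (Theorem 3.3). The main step shows that a solution of an untwisted network can be built piece by piece, with no letter read before it is written and with boundedly many unfinished pieces at any time. A lossy channel system can search for such a construction.

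Two threads always yield untwisted networks. Intuitively, the pushes and pops of one thread can be joined by arcs above the time axis, and those of the other by arcs below it, so that nothing crosses. For more threads, communicating in pairs across two teams, we obtain an effective criterion that says exactly which orders of communication give a decidable problem (Theorem 4.1).

**Related work.** The monotonicity of stages with respect to subwords is already exploited in [ABKS14], and our lower bound is essentially their reduction from the Post embedding problem. The upper bound and the two decidability criteria are, to our knowledge, new. The fine-grained complexity of the finite-state case is studied in [CMS18].

Besides [ABQ11], downward closures have been used for acyclic networks of pushdown systems [ABT08] and for parameterized systems [LMW15]. Subword constraints with context-free languages and transducers are decidable when the dependencies are acyclic, and undecidable in general [AMS22, AMS24]. In our problem, two stages already create a cyclic dependency.

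The regular Post embedding problem [CS07] corresponds to networks with one node and one edge. It was generalized in other directions in [BFL13, KS15].

Two further ingredients are adapted from classical arguments. The trapping regions of Appendix A imitate the proof of the Poincaré–Bendixson theorem. The rules of Section 3.2 are in the style of Nielsen transformations for word equations.

## 1. Preliminary definitions and known results

### 1.1. Words and closures

We write $[i,j]$ for $\{i,\dots,j\}$ and $w^R$ for the reversal of a word $w$. We write $u\preceq w$ if $u$ is obtained from $w$ by deleting letters. The *downward closure* $L{\downarrow}$ of a language $L$ consists of the subwords of its words. The *upward closure* $L{\uparrow}$ consists of their superwords.

**Theorem 1.1** ([vL78, Cou91, BLS15]). *Given a context-free grammar for $L$, finite automata for $L{\downarrow}$ and $L{\uparrow}$ can be computed in elementary time.*

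### 1.2. Transducers

A *transducer* over $\Sigma$ is a finite automaton with transitions $p\xrightarrow{a/b}q$, where $a,b\in\Sigma\cup\{\epsilon\}$. Such a transition *reads* $a$ and *writes* $b$. We assume one initial state and one different final state, so accepting paths are nonempty.

The pairs of words read and written along accepting paths form a *rational relation*. Rational relations are effectively closed under exchanging the two components and under reversing both components.

### 1.3. Lossy channels and Post embedding

The hyper-Ackermannian complexity class $\mathbf F_{\omega^\omega}$ is closed under elementary reductions [Sch16]. A *lossy channel system* (LCS) is a finite automaton with finitely many FIFO channels, initially empty, from which letters may disappear at any time.

**Theorem 1.2** ([AJ96, CS08, SS11]). *Control-state reachability for LCSs is decidable and belongs to $\mathbf F_{\omega^\omega}$.*

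A finite disjunction of such questions is again one such question, by disjoint union.

**Theorem 1.3** ([CS07, CS08, KS13]). *The following problem is $\mathbf F_{\omega^\omega}$-hard: given morphisms $h_1,h_2$ and a regular language $K$, decide whether $h_1(z)\preceq h_2(z)$ for some $z\in K$.*

## 2. Shared-memory pushdown systems

### 2.1. Syntax

**Definition 2.1** (System). A *system* $\mathcal M$ consists of a finite set $G$ of memory values, an initial value $g_0$, and threads $1,\dots,n$. Each thread has finitely many states, an initial state, a set of final states, and a finite stack alphabet. Its transitions carry one of the operations
$$\mathsf{nop},\quad \mathsf{push}(\gamma),\quad \mathsf{pop}(\gamma),\quad \mathsf{read}(g),\quad \mathsf{write}(g,g').$$
A thread without push and pop operations is *finite-state*.

### 2.2. Semantics

A configuration gives the memory value, and a state and a stack for each thread. In one step, one thread takes one transition. Stack operations act on its own stack. Both $\mathsf{read}(g)$ and $\mathsf{write}(g,g')$ require the memory to hold $g$, and the latter replaces $g$ by $g'$.

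A run is *successful* if it starts with the value $g_0$, initial states and empty stacks, and ends with all threads in final states.

A *plain write* of $g'$, as in [ABKS14], is the family of operations $\mathsf{write}(g,g')$ for $g\in G$. Our upper bounds hold for general writes, and our lower bounds use only plain writes.

### 2.3. Bounded semantics

**Definition 2.2** (Stages). A *stage* is a possibly empty sequence of steps in which all writes belong to one thread. A *$k$-stage run* is a concatenation of $k$ stages.

**Definition 2.3** (Schedules). A *schedule* is a sequence $\sigma=(p_1,q_1)\cdots(p_k,q_k)$ of pairs of distinct threads, in which every thread occurs. A run *follows* $\sigma$ if it consists of $k$ stages such that, in stage $i$, only $p_i$ and $q_i$ move and only $p_i$ writes. The schedule is *two-sided* if the threads can be divided into two teams so that $p_i$ and $q_i$ are always in different teams.

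With two threads, the $k$-stage runs are exactly the runs that follow one of the $2^k$ schedules of length $k$. All these schedules are two-sided.

### 2.4. Reachability problems

**Definition 2.4** (SBR). The *stage-bounded reachability problem* asks, given $\mathcal M$ and $k\ge1$, whether $\mathcal M$ has a successful $k$-stage run.

**Definition 2.5** (SCH[$\sigma$]). The *scheduled reachability problem* for $\sigma$ asks, given $\mathcal M$, whether some successful run follows $\sigma$.

## 3. The solvability problem for embedding networks

We first study a problem without stacks. Sections 4 and 5 reduce the reachability problems to it.

**Definition 3.1** (Networks). A *shape* is a finite directed multigraph with, at each node, a linear order on the incoming edges and a linear order on the outgoing edges. An *embedding network* is a shape with a rational relation $R_e$ on each edge $e$.

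A *solution* chooses $(u_e,w_e)\in R_e$ for every edge, subject to one inequality per node. At a node with outgoing edges $e_1<\dots<e_i$ and incoming edges $e'_1<\dots<e'_j$, it is
$$u_{e_1}\cdots u_{e_i}\ \preceq\ w_{e'_1}\cdots w_{e'_j}.$$

A *simple cycle* is a directed cycle, possibly a loop, that repeats no node. A *component* is a strongly connected component, together with the edges between its nodes.

**Definition 3.2** (Untwisted shapes). A simple cycle $c$ in a component $K$ *separates* if the edges of $K$ outside $c$ can be colored *left* or *right* so that:

- **(S1)** at a node outside $c$, all incident edges of $K$ have the same color;
- **(S2)** at a node of $c$, a colored incoming (resp. outgoing) edge is left if and only if it precedes the incoming (resp. outgoing) edge of $c$.

A shape is *untwisted* if all its simple cycles separate, and *twisted* otherwise.

This property can be checked by finite inspection. For one node with two loops, the shape $u_1u_2\preceq w_1w_2$ is untwisted and the shape $u_1u_2\preceq w_2w_1$ is twisted.

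**Theorem 3.3.**
1. *Solvability of networks of untwisted shape is in $\mathbf F_{\omega^\omega}$, with the shape part of the input.*
2. *For every fixed twisted shape, solvability is undecidable.*

Sections 3.1 and 3.2 prove the first part. Section 3.3 proves the second.

### 3.1. From solutions to sweeps

Fix a solution of a network with $m\geq1$ edges. For each edge $e$, fix an accepting path for $(u_e,w_e)$. Let $X_e$ be its linearly ordered set of *steps*, that is, occurrences of transitions. Let $X$ be the disjoint union of the sets $X_e$.

For a node $v$, let $\mathit{In}(v)$ consist of the steps of its incoming edges, ordered first by edge and then by position. Define $\mathit{Out}(v)$ in the same way from its outgoing edges.

Fix an embedding that witnesses the inequality at $v$. It assigns to each step $y\in\mathit{Out}(v)$ that reads a letter a step $x\in\mathit{In}(v)$ that writes this letter. We call $x\to y$ an *arrow*. The arrows at $v$ form an order-preserving partial bijection.

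A set $D\subseteq X$ is *closed* if it contains the source of every arrow whose target it contains. A *break* of $D$ is a pair of consecutive steps of one edge, exactly one of which is in $D$. A *$B$-sweep* is a sequence
$$\emptyset=D_0\subseteq D_1\subseteq\dots\subseteq D_s=X$$
of closed sets, each with at most $B$ breaks, such that $|D_{j+1}\setminus D_j|\le B$ for all $j$.

**Lemma 3.4.** *If the shape is untwisted, there is a $B$-sweep for $B=12m^32^m$.*

The bound does not depend on the length of the solution. The idea is as follows. A path of arrows that goes once around a separating cycle returns to the left of its starting point, to the right of it, or exactly to it. In each case, one side of the path receives no arrows from outside. These closed sets form boundedly many chains, which we refine into a sweep. Appendix A contains the proof.

### 3.2. From untwisted networks to lossy channel systems

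We describe the unfinished part of a solution by a *goal*. A goal has a finite set of *gaps*. Each gap $Z$ has a type $(e,p,q)$, where $p,q$ are states of the transducer of $e$. The goal also has finitely many inequalities $\alpha\preceq\beta$. Here $\alpha$ is a word of letters and symbols $Z^-$, and $\beta$ is a word of letters and symbols $Z^+$. Each symbol $Z^-$ or $Z^+$ occurs at most once.

A goal is *satisfiable* if each gap of type $(e,p,q)$ can be given a path from $p$ to $q$ so that all inequalities hold. In this test, $Z^-$ stands for the word read along the path and $Z^+$ for the word written.

The *initial goal* has one gap per edge, from the initial to the final state. It contains the inequality of each node that has an outgoing edge. It is satisfiable exactly when the network is solvable.

Goals are rewritten by five rules.

- *Split.* Replace a gap $Z$ of type $(e,p,q)$ by gaps $Z_1,Z_2$ of types $(e,p,p')$ and $(e,p',q)$. Substitute $Z_1^-Z_2^-$ for $Z^-$ and $Z_1^+Z_2^+$ for $Z^+$.
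- *Fill.* Remove a gap $Z$ of type $(e,p,q)$ using a transition $p\xrightarrow{a/b}q$. Substitute $a$ for $Z^-$ and $b$ for $Z^+$.
- *Match.* For a letter $a$, replace $\alpha a\alpha'\preceq\beta a\beta'$ by $\alpha\preceq\beta$ and $\alpha'\preceq\beta'$.
- *Drop.* Remove an inequality whose left side is empty.
- *Lose.* Delete a letter from a right side.

The *weight* of a goal is the total number of gaps, inequalities, and letters on left sides. Letters on right sides are not counted.

**Lemma 3.5.** *If the initial goal rewrites to the empty goal, the network is solvable. If the network is solvable and untwisted, there is such a rewriting in which every goal has weight at most $8B$.*

The proof follows a sweep and is in Appendix B.

**Proposition 3.6.** *Solvability of untwisted networks reduces in elementary time to control-state reachability for LCSs.*

*Proof.* In a goal of weight at most $8B$, the symbols $Z^+$ cut the right sides into at most $8B$ possibly empty words of letters. Store each of these words in its own channel, and keep the unused channels empty. Store the rest of the goal in the control state, naming the gaps from a fixed pool of $8B$ names. The number of control states is elementary.

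Each rule other than Lose updates the control state and needs only the following operations on stored words:

- create an empty word, or append a letter to a word;
- concatenate two words, or erase one;
- cut a word at an occurrence of a given letter, removing that occurrence.

To cut a word, move a prefix to an unused channel and then receive the given letter. To move or erase a whole word, append an end marker and receive letters until the marker appears. If the marker is lost, the simulation blocks. Otherwise the channel is left empty.

Thus the LCS can simulate every rewriting through goals of weight at most $8B$. Conversely, any letter lost during a completed operation can be accounted for by Lose, applied before or after the rule. By Lemma 3.5, the control state of the empty goal is reachable exactly when the network is solvable. ∎

With Theorem 1.2, this proves the first part of Theorem 3.3.

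### 3.3. From the halting problem to twisted networks

Let $c$ be a simple cycle that does not separate, and let $K$ be its component. For an edge $e$ of $K$, put $\mathit{in}(e)=1$ if $e$ enters a node of $c$ and precedes the incoming edge of $c$ there. Put $\mathit{in}(e)=0$ otherwise. Define $\mathit{out}(e)$ likewise, using the node that $e$ leaves. Let $\delta(e)=\mathit{in}(e)-\mathit{out}(e)$, and extend $\delta$ additively to walks.

**Lemma 3.7.** *Some simple cycle $d$ of $K$ has $\delta(d)\ne0$.*

*Proof.* Otherwise $\delta$ vanishes on all closed walks of $K$. Fix a node of $c$, and let $\varphi(v)$ be the value of $\delta$ on a walk from that node to $v$. This is well defined by strong connectivity, and $\varphi=0$ on $c$.

For an edge $e$ from $v$ to $v'$, we have
$$\mathit{out}(e)-\varphi(v)=\mathit{in}(e)-\varphi(v').$$
If $e$ is outside $c$, color it left when this number is positive, and right otherwise. Then (S1) and (S2) hold, a contradiction. ∎

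**Proposition 3.8.** *The halting problem reduces to solvability of networks of any fixed twisted shape.*

*Proof.* Encode the configurations of a Turing machine as words that may be padded with blank cells and end with a delimiter. Let $\Box$ be a new letter. Let $T$ consist of all pairs
$$\bigl(\Box^{a}\,\Box^{|z_0|}\,z'_0z'_1\cdots z'_h\,\Box^{b},\ \ \Box^{a}\,z_0z_1\cdots z_h\,\Box^{|z'_h|}\,\Box^{b}\bigr)$$
where $z_0$ is an initial configuration, $z'_h$ is a halting one, and each $z_{i+1}$ is the successor of $z'_i$ and has the same length. The relation $T$ is rational and preserves length.

Take $c$ and $d$ as above, and choose an edge $e_0$ of $c$. Label the edges as follows:

- $e_0$ carries $T$ if $\delta(d)>0$, and its inverse otherwise;
- the other edges of $c$ carry the identity;
- the edges of $d$ outside $c$ carry the identity on $\Box^*$;
- all remaining edges carry $\{(\epsilon,\epsilon)\}$.

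Suppose there is a solution. All relations preserve length, so summing lengths over the nodes shows that every inequality is an equality. Erase $\Box$ and follow $c$. This shows that $u_{e_0}$ and $w_{e_0}$ agree after erasure. Hence $z_i=z'_i$ for all $i$, and the machine halts.

Suppose the machine halts. Pad its configurations to a common length $\ell=j\,|\delta(d)|$ for some integer $j$, and let $z$ be their concatenation. Then
$$(\Box^{a+\ell}z\,\Box^{b},\ \Box^{a}z\,\Box^{b+\ell})\in T\qquad\text{for all }a,b.$$
Assign this pair, or its inverse, to $e_0$. Assign $(\Box^j,\Box^j)$ to the edges of $d$ outside $c$.

Now propagate $w_{e_0}$ around $c$, imposing equality at each node. For large $a,b$, this only adds or removes copies of $\Box^j$ at the two ends. After a full turn, the left padding has changed by $j\delta(d)$. The total length is unchanged, since equally many edges of $d$ outside $c$ enter and leave the nodes of $c$. We therefore arrive at $u_{e_0}$. The inequalities at nodes outside $c$ hold trivially. ∎

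## 4. The SCH[$\sigma$] problem for two-sided schedules

**Theorem 4.1.** *From a two-sided schedule $\sigma$ one can compute a finite set $\mathit{Sh}(\sigma)$ of shapes with the following properties.*
1. *If all these shapes are untwisted, SCH[$\sigma$] is in $\mathbf F_{\omega^\omega}$. The bound also holds when such a schedule is part of the input.*
2. *Otherwise SCH[$\sigma$] is undecidable.*

Fix $\sigma=(p_1,q_1)\cdots(p_k,q_k)$ and its two teams. We pass from threads to context-free languages, then to patterns, and finally to networks.

### 4.1. From threads to context-free languages

Let $i_1<\dots<i_r$ be the stages in which thread $t$ takes part. A *$t$-word* has the form $w_{i_1}\#\cdots\#w_{i_r}$, with $w_i\in\Sigma^*$. Block $i$ is an *output block* if $t=p_i$, and an *input block* if $t=q_i$.

A family $(L_t)_t$ of languages of $t$-words is *consistent* if there are words $w^t\in L_t$ with
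$$w^{q_i}_i\preceq w^{p_i}_i\qquad\text{for all }i\in[1,k].$$

**Lemma 4.2.**
1. *Given $\mathcal M$ and $\sigma$, one can compute in elementary time finitely many families of context-free languages, such that some family is consistent if and only if a successful run follows $\sigma$.*
2. *Given a family of context-free languages, one can compute in polynomial time a system with plain writes that has a successful run following $\sigma$ if the family is consistent, and no successful run otherwise.*

*Proof.* (1) Let $\Sigma=G$. We build one family for each choice of memory values $g_1,\dots,g_k$ at the ends of the stages.

A $t$-word $w$ belongs to $L_t$ if thread $t$ has a transition sequence from its initial state to a final state that respects its stack and splits into one segment per block, as follows.

- If $t=p_i$, the memory operations of the segment can be executed alone from $g_{i-1}$ and end with $g_i$. Moreover, $w_i$ is the *history* of the segment, that is, $g_{i-1}$ followed by the values written.
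- If $t=q_i$ and $w_i=a_1\cdots a_\ell$, the segment has no write, and the sequence of values it reads is in $a_1^*\cdots a_\ell^*$.

A pushdown automaton recognizes $L_t$ by simulating the thread.

Given a run, use the history of stage $i$ as block $i$ of both participants. This gives consistent words. Conversely, given consistent words, the reads of $q_i$ in stage $i$ map in a weakly increasing way to positions of the history of $p_i$ that hold the required values. Interleave the two segments accordingly, and concatenate the stages.

(2) Take $G=(\Sigma\times[1,k])\cup\{\diamond\}$ and $g_0=\diamond$. Thread $t$ runs a pushdown automaton for $L_t$ on a guessed word. For each letter $a$ of an output block $i$, it writes $(a,i)$ and then $\diamond$. For each letter $a$ of an input block $i$, it reads $(a,i)$ and then $\diamond$.

Consistent words give a run following $\sigma$, in which $q_i$ reads at the positions selected by an embedding. Conversely, only $p_i$ writes values of the form $(a,i)$, and $q_i$ reads $\diamond$ between any two such values. In any successful run, these reads therefore see distinct writes, in order. So the guessed words witness consistency. ∎

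### 4.2. From context-free languages to patterns

For $t$-words, write $w\sqsubseteq_t w'$ if $w_i\preceq w'_i$ in every output block and $w'_i\preceq w_i$ in every input block. Thus $w'$ offers more and demands less.

Two languages are *equivalent* if each word of either one is below some word of the other for $\sqsubseteq_t$. Replacing a language by an equivalent one does not affect consistency.

A *$t$-skeleton* has the form $\alpha_{i_1}\#\cdots\#\alpha_{i_r}$, where the $\alpha_i$ are words of variables and no variable occurs twice. It comes with disjoint pairs of variables, called *links*, such that:

- **(L1)** each link joins a variable of an input block to a variable of an output block;
- **(L2)** links do not cross, that is, no links $\{x,y\}$ and $\{x',y'\}$ occur in the order $x,x',y,y'$.

A *$t$-pattern* adds a regular language for each unlinked variable and a rational relation for each link. Its language is obtained by substituting words for the variables. An unlinked variable must take a value in its language. For a link with relation $R$, the left value $u$ and the right value $w$ must satisfy $(u,w^R)\in R$.

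By (L2), this language is context-free. A pushdown automaton runs the transducer on $u$, pushes what it writes, and pops it against $w$.

**Lemma 4.3.** *Every context-free language of $t$-words is equivalent to a finite union of languages of $t$-patterns, each with at most $4k$ variables. The patterns are computable in elementary time.*

This is where we use the closure method of [ABQ11]. A part of a derivation that affects only output blocks is replaced by its downward closure. A part that affects only input blocks is replaced by its upward closure. The remaining parts become links. Appendix C contains the proof.

### 4.3. From patterns to embedding networks

Choose a skeleton for every thread. The associated shape has a node $i$ for each stage, and the following edges.

- A link gives an edge from the stage of its input variable to the stage of its output variable.
- An unlinked variable of an output block $i$ gives an edge from a fresh node to $i$.
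- An unlinked variable of an input block $i$ gives an edge from $i$ to a fresh node.

The incoming edges of $i$ correspond to the variables in block $i$ of $p_i$. Its outgoing edges correspond to those in block $i$ of $q_i$.

Call stage $i$ *direct* if $p_i$ is in the first team, and *mirrored* otherwise. At a direct stage, order the edges as their variables are ordered. At a mirrored stage, use the opposite order. Let $\mathit{Sh}(\sigma)$ be the set of shapes obtained from skeletons with at most $4k$ variables each.

Given patterns on these skeletons, we reverse the values of all variables in mirrored stages. The output variable of a link of $t$ lies in a stage written by $t$. Its input variable lies in a stage written by the other team. Hence exactly one of its two values is reversed, and its constraint becomes a rational relation between the input value and the output value. We put this relation on the edge.

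An unlinked variable with language $K$, reversed if necessary, gives the relation $\{\epsilon\}\times K$ in an output block and $K\times\{\epsilon\}$ in an input block.

The inequality at node $i$ is now $w_i^{q_i}\preceq w_i^{p_i}$ or its reversal. The inequalities at fresh nodes are trivial. We obtain:

**Lemma 4.4.** *The languages of the patterns are consistent if and only if the associated network is solvable.*

*Proof of Theorem 4.1.* Lemmas 4.2(1), 4.3 and 4.4 reduce scheduled reachability, in elementary time, to a finite disjunction of networks with shapes in $\mathit{Sh}(\sigma)$. If all are untwisted, apply Proposition 3.6 and Theorem 1.2.

Otherwise, fix skeletons that give a twisted shape, and consider the networks of Proposition 3.8. Edges of unlinked variables lie on no cycle, so they carry $\{(\epsilon,\epsilon)\}$. Any rational relation on the edge of a link arises from a suitable constraint on that link. These networks therefore come from patterns. Lemmas 4.4 and 4.2(2) then reduce the halting problem to SCH[$\sigma$]. ∎

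## 5. The SBR problem for two pushdown threads

**Theorem 5.1.** *For systems with two pushdown threads and any number of finite-state threads, SBR is decidable and $\mathbf F_{\omega^\omega}$-complete. Hardness holds with two stages, plain writes, and no additional threads.*

We first remove the finite-state threads. We then show that all shapes arising from two threads are untwisted, and finally recall the lower bound.

### 5.1. From systems with finite-state threads to two-thread systems

**Lemma 5.2.** *SBR for systems whose threads $3,\dots,n$ are finite-state reduces in exponential time to SBR for two threads.*

*Proof.* Add to the memory the states of threads $3,\dots,n$, the identity of the last writer, and a counter in $[0,k]$. The counter starts at $0$. It is incremented at the first write and at each change of writer. A write that would take it above $k$ is disabled.

Give threads 1 and 2, at each of their states, a copy of every transition of a finite-state thread. The copy is a write on the enlarged memory and leaves the state and stack of its host unchanged. It affects the last writer and the counter only as the original transition would. Reads of threads 1 and 2 remain reads.

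Finally, let each of threads 1 and 2 move from its old final states to a new one, by a read checking that threads $3,\dots,n$ are final. The new state is its only final state and has no outgoing transitions.

Every successful run of the new system yields a successful run of the old one, and the counter ensures that it has $k$ stages. Conversely, take a successful $k$-stage run of the old system. In each stage, let thread 2 perform the finite-state moves if it is the writer, and let thread 1 perform them otherwise. After appending the two final reads, we have a successful $k$-stage run of the new system. ∎

### 5.2. From two-thread schedules to untwisted shapes

**Lemma 5.3.** *If $\sigma$ involves two threads, every shape in $\mathit{Sh}(\sigma)$ is untwisted.*

*Proof.* Let $c$ be a simple cycle and $C\subseteq[1,k]$ its set of nodes. *Mark* the variables of the links on $c$. At each $i\in C$, the cycle enters by a link of $p_i$ and leaves by a link of $q_i$. So in each of the two skeletons, block $i$ has exactly one marked variable if $i\in C$, and none otherwise.

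Marked variables are paired by links. By (L2), an even number of them therefore lies strictly between the ends of any link.

Put $r(i)=|\{j\in C: j<i\}|$. If an edge of $c$ joins stages $i<j$, then $r(j)-r(i)-1$ is even. Also, exactly one of $i,j$ is direct. Going around $c$, we find $\theta\in\{0,1\}$ such that, modulo 2 and for $i\in C$,
$$r(i)\equiv\theta\ \text{ if $i$ is direct},\qquad r(i)\equiv\theta+1\ \text{ if $i$ is mirrored}.$$

For an edge outside $c$, take one of its variables and count the marked variables that precede it in its skeleton. For a link, the parity does not depend on the chosen end. Color the edge left if the parity is $\theta$, and right otherwise.

At a stage $i\notin C$, the count is $r(i)$ for every variable of either skeleton. A fresh node has only one edge. So (S1) holds.

At a stage $i\in C$, the count is $r(i)$ before the marked variable and $r(i)+1$ after it. The left edges are thus those whose variable comes before the marked one if $i$ is direct, and after it if $i$ is mirrored. In both cases they are the edges that precede the edge of $c$. So (S2) holds. ∎

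The upper bound of Theorem 5.1 follows from Lemmas 5.2 and 5.3, by applying Theorem 4.1 to each of the $2^k$ schedules.

**Remark 5.4.** Omitting the last writer and the counter in Lemma 5.2 gives the same bound for a more liberal problem. In it, finite-state threads write freely, and only the alternations between writes of the two pushdown threads are bounded.

### 5.3. From the Post embedding problem to the SBR problem

Take $h_1,h_2,K$ as in Theorem 1.3, with morphisms defined on $A^*$. Let $\sigma=(1,2)(2,1)$ and
$$L_1=\{z\#h_1(z)^R: z\in K\},\qquad L_2=\{z\#h_2(z)^R: z\in A^*\}.$$
These context-free languages are consistent if and only if there are $z\in K$ and $z'\preceq z$ with $h_1(z)\preceq h_2(z')$. Since $h_2(z')\preceq h_2(z)$, this is equivalent to $h_1(z)\preceq h_2(z)$ for some $z\in K$. Lemma 4.2(2) gives the lower bound and completes the proof of Theorem 5.1.

## 6. Conclusion

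Stage-bounded reachability is decidable for two recursive threads, and it is $\mathbf F_{\omega^\omega}$-complete. Together with [ABKS14], this completes the decidability classification for their model. With any number of finite-state threads, the problem is decidable exactly when there is at most one pushdown thread, or there are two pushdown threads and no counter thread.

Subword closures do not make the threads finite-state here, as they do in [ABQ11]. They leave boundedly many transducers, and decidability then depends only on how these transducers are arranged.

Theorem 4.1 does not cover schedules whose communication graph has an odd cycle, or stages with several recursive readers. The former can reverse a word along a cycle, and the latter can duplicate it. We leave these two cases open.

## References

[ABKS14] M. F. Atig, A. Bouajjani, K. Narayan Kumar, P. Saivasan. On bounded reachability analysis of shared memory systems. *FSTTCS*, LIPIcs 29, 611–623, 2014.

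[ABQ11] M. F. Atig, A. Bouajjani, S. Qadeer. Context-bounded analysis for concurrent programs with dynamic creation of threads. *Log. Methods Comput. Sci.* 7(4:04), 2011.

[ABT08] M. F. Atig, A. Bouajjani, T. Touili. On the reachability analysis of acyclic networks of pushdown systems. *CONCUR*, 2008.

[AJ96] P. A. Abdulla, B. Jonsson. Verifying programs with unreliable channels. *Inf. Comput.* 127(2), 1996.

[AMS22] C. Aiswarya, S. Mal, P. Saivasan. On the satisfiability of context-free string constraints with subword-ordering. *LICS*, 2022.

[AMS24] C. Aiswarya, S. Mal, P. Saivasan. Satisfiability of context-free string constraints with subword-ordering and transducers. *STACS*, 2024.

[BFL13] P. Barceló, D. Figueira, L. Libkin. Graph logics with rational relations. *Log. Methods Comput. Sci.* 9(3), 2013.

[BLS15] G. Bachmeier, M. Luttenberger, M. Schlund. Finite automata for the sub- and superword closure of CFLs: descriptional and computational complexity. *LATA*, 2015.

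[CMS18] P. Chini, R. Meyer, P. Saivasan. Fine-grained complexity of safety verification. *TACAS*, 2018.

[Cou91] B. Courcelle. On constructing obstruction sets of words. *Bull. EATCS* 44, 1991.

[CS07] P. Chambart, Ph. Schnoebelen. Post embedding problem is not primitive recursive, with applications to channel systems. *FSTTCS*, 2007.

[CS08] P. Chambart, Ph. Schnoebelen. The ordinal recursive complexity of lossy channel systems. *LICS*, 2008.

[KS13] P. Karandikar, S. Schmitz. The parametric ordinal-recursive complexity of Post embedding problems. *FoSSaCS*, 2013.

[KS15] P. Karandikar, Ph. Schnoebelen. Generalized Post embedding problems. *Theory Comput. Syst.* 56(4), 2015.

[LMW15] S. La Torre, A. Muscholl, I. Walukiewicz. Safety of parametrized asynchronous shared-memory systems is almost always decidable. *CONCUR*, 2015.

[QR05] S. Qadeer, J. Rehof. Context-bounded model checking of concurrent software. *TACAS*, 2005.

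[Ram00] G. Ramalingam. Context-sensitive synchronization-sensitive analysis is undecidable. *ACM Trans. Program. Lang. Syst.* 22(2), 2000.

[Sch16] S. Schmitz. Complexity hierarchies beyond Elementary. *ACM Trans. Comput. Theory* 8(1), 2016.

[SS11] S. Schmitz, Ph. Schnoebelen. Multiply-recursive upper bounds with Higman's lemma. *ICALP*, 2011.

[vL78] J. van Leeuwen. Effective constructions in well-partially-ordered free monoids. *Discrete Math.* 21(3), 1978.

## Appendix A. The proof of Lemma 3.4

**Lemma 3.4.** *If the shape is untwisted, there is a $B$-sweep for $B=12m^32^m$.*

The only property of arrows that we use is that they form an order-preserving partial bijection at each node.

### A.1. From the whole shape to one component

Process the components in topological order. For each component $K$, first sweep its own edges, taking into account only the arrows between their steps. Then add the steps of the edges that leave $K$, one at a time, edge by edge and from left to right.

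Every other arrow into one of these steps comes from an edge that is already complete. Complete edges and untouched edges have no breaks. It thus suffices to treat a strongly connected shape with $m\ge1$ edges. Such a shape has at most $m$ nodes, and every set $\mathit{Out}(v)$ is nonempty.

### A.2. From arrows to a total map

For $x\in\mathit{In}(v)$, let $f(x)$ be the target of the last arrow at $v$ whose source is at most $x$. If there is no such arrow, let $f(x)=\min\mathit{Out}(v)$. The map $f:X\to X$ extends the arrows and is weakly increasing from each $\mathit{In}(v)$ to $\mathit{Out}(v)$.

Call $D$ *stable* if $f(x)\in D$ implies $x\in D$. Stable sets are closed. Write $\|D\|$ for the number of breaks of $D$. We use two facts.

- **(F1)** If $D$ is a Boolean combination of $D_1,\dots,D_s$, then $\|D\|\le\sum_j\|D_j\|$.
- **(F2)** For every $D$, we have $\|f^{-1}(D)\|\le\|D\|+m$.

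For (F1), a break of $D$ is a break of some $D_j$.

For (F2), let $x<x'$ be a break of $f^{-1}(D)$ in $\mathit{In}(v)$. Between $f(x)$ and $f(x')$ there are two consecutive elements of $\mathit{Out}(v)$, exactly one of which is in $D$. By monotonicity, different breaks give different pairs. Each such pair is a break of $D$ or straddles two edges, and at most $m$ pairs straddle two edges.

### A.3. From cycles to chains of stable sets

A *rooted cycle* is a simple cycle $c=e_0\cdots e_{r-1}$ with a chosen first edge. Say that $e_j$ leads from $v_j$ to $v_{j+1}$, where $v_r=v_0$. There are at most $N=m2^m$ rooted cycles. Put
$$Y_c=\{x\in X_{e_0}: f^j(x)\in X_{e_j}\text{ for all }j<r\}.$$
Each $X_{e_j}$ is an interval of both $\mathit{Out}(v_j)$ and $\mathit{In}(v_{j+1})$, and the two orders agree on it. By induction on $j$, the set $Y_c$ is an interval, and $f^j$ is weakly increasing from $Y_c$ to $\mathit{Out}(v_j)$ for all $j\le r$.

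Fix a coloring for $c$ as in Definition 3.2. For $x\in Y_c$, define
$$L(x)=\bigcup_{e\text{ left}}X_e\ \cup\ \bigcup_{j<r}\{y\in X_{e_j}:y<f^j(x)\},$$
$$R(x)=\bigcup_{e\text{ right}}X_e\ \cup\ \bigcup_{j<r}\{y\in X_{e_j}:y>f^j(x)\}.$$
Each of these sets has at most $m$ breaks. Below, $x$ and $f^r(x)$ are compared in $\mathit{Out}(v_0)$.

**Lemma A.1.** *If $f^r(x)\ge x$, then $L(x)$ is stable. If $f^r(x)\le x$, then $R(x)$ is stable.*

*Proof.* We prove the first claim; the second is symmetric. Let $y\in\mathit{In}(v)\setminus L(x)$. We must show that $f(y)\notin L(x)$. If $v$ is outside $c$, this follows from (S1).

For each $j<r$, condition (S2) shows that $L(x)$ meets each of $\mathit{Out}(v_j)$ and $\mathit{In}(v_{j+1})$ in exactly the elements below $f^j(x)$. So if $v=v_{j+1}$, then $y\ge f^j(x)$, and hence $f(y)\ge f^{j+1}(x)$. This suffices when $j+1<r$. When $j+1=r$, we use $f^r(x)\ge x$. ∎

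By monotonicity, each of the families
$$\mathcal L_c=\{L(x):x\in Y_c,\ f^r(x)\ge x\},\qquad \mathcal R_c=\{R(x):x\in Y_c,\ f^r(x)\le x\}$$
is a chain under inclusion.

**Lemma A.2.** *For $x<y$ in $Y_c$, some member of $\mathcal L_c\cup\mathcal R_c$ contains exactly one of $x,y$.*

*Proof.* If $f^r(y)\ge y$, take $L(y)$. If $f^r(x)\le x$, take $R(x)$. Otherwise, $z=f^r(x)$ satisfies $x<z\le f^r(y)<y$. Then $z\in Y_c$ and $f^r(z)\ge f^r(x)=z$. Take $L(z)$. ∎

Call a step *turning* if it belongs to some $Y_c$.

**Lemma A.3.** *For every step $x$, one of $x,f(x),\dots,f^{m-1}(x)$ is turning.*

*Proof.* The edges of these $m$ steps form a walk. There are at most $m$ nodes, so a contiguous part of this walk is a simple cycle. The step at the start of that part is turning. ∎

### A.4. From chains to cells

We have at most $2N$ chains. For each chain $\mathcal C$, let $\rho_{\mathcal C}(x)$ be the number of its members that do not contain $x$. Stability gives $\rho_{\mathcal C}(x)\le\rho_{\mathcal C}(f(x))$. Every set $\{x:\rho_{\mathcal C}(x)\le j\}$ is empty, is $X$, or is a member of $\mathcal C$.

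Let $\rho(x)$ be the vector of all these numbers. A *cell* is a maximal nonempty set of steps on which $\rho$ is constant. Order the cells lexicographically by $\rho$. Then $f(x)$ lies in the cell of $x$ or in a later one.

Fix a cell $C$, and let $E$ be the union of the earlier cells. The sets $E$, $C$ and $E\cup C$ are Boolean combinations of at most two members of each chain. By (F1), each has at most $4Nm$ breaks.

By Lemma A.2, the cell $C$ contains at most one element of each $Y_c$. So it has at most $N$ turning steps. Let
$$S=\{y\in C: y=f^j(x)\text{ for some turning }x\in C\text{ and some }j\ge0\}.$$
For $y\in S$, choose such a representation with $j$ least. All steps $f^i(x)$ with $i\le j$ lie in $C$, because the cells never decrease along $f$. By minimality, none of those with $i\ge1$ is turning. Lemma A.3 applied to $f(x)$ gives $j<m$. Hence $|S|\le Nm$.

### A.5. From cells to a sweep

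The set $C'=C\setminus S$ has no turning step. For $x\in C'$, let $h(x)$ be the least $j$ with $f^j(x)\notin C'$. By Lemma A.3, we have $1\le h(x)<m$.

Fix a total order on $X$ that lists the edges one after another, each from left to right. We pass from $E$ to $E\cup C$ in two phases:

1. Add the elements of $C'$ one at a time, by decreasing $h$, breaking ties by the fixed order.
2. Add all of $S$ at once.

*All sets obtained are stable.* The sets $E$ and $E\cup C$ are stable by the order on cells. Suppose that $f(x)=y\in C'$. Then $x\in E\cup C$. We cannot have $x\in S$, since that would put $y$ in $S$. If $x\in C'$, then $h(x)=h(y)+1$. In every case, $x$ is added before $y$.

*All sets obtained have few breaks.* We have $\|C'\|\le4Nm+2|S|\le6Nm$. By (F2), for $j<m$,
$$\|f^{-j}(C')\|\le6Nm+m^2\le7Nm.$$
Each set obtained in the first phase is a Boolean combination of $E$, these $m$ preimages, and one initial segment of the fixed order. By (F1), its number of breaks is at most
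$$4Nm+7Nm^2+1\ \le\ 12Nm^2=B.$$

Each addition involves at most $Nm\le B$ steps. Treating the cells in order therefore gives a $B$-sweep. ∎

## Appendix B. The proof of Lemma 3.5

**Lemma 3.5.** *If the initial goal rewrites to the empty goal, the network is solvable. If the network is solvable and untwisted, there is such a rewriting in which every goal has weight at most $8B$.*

*Proof.* For each rule, satisfiability of the new goal implies satisfiability of the old one. For Split, concatenate the two paths. For Fill, use the chosen transition. For Match, Drop and Lose, keep the same paths. This proves the first claim.

For the second claim, fix a solution with its steps and arrows, and a $B$-sweep given by Lemma 3.4. We associate a goal $\Phi(D)$ with each set $D$ of the sweep.

1. Create a gap for each maximal interval of each set $X_e\setminus D$. Its type is given by the states at the two ends of the interval.
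2. Write the inequality of each node, using gap symbols for these intervals and explicit letters for the steps in $D$.
3. Apply Match along every arrow whose target is in $D$. Its source is in $D$ because $D$ is closed. These matches are compatible because arrows preserve order.
4. Drop all inequalities whose left side is empty.

Then $\Phi(\emptyset)$ is the initial goal and $\Phi(X)$ is empty. The goal $\Phi(D)$ has at most $B+m$ gaps. No letter remains on a left side, so each inequality contains a symbol $Z^-$. Hence there are at most $B+m$ inequalities.

Let $D\subseteq D'$ be consecutive sets of the sweep. For each step in $D'\setminus D$, isolate it by at most two applications of Split, and apply Fill with its transition. The gaps are now those of $\Phi(D')$.

Next, consider an arrow whose target is in $D'\setminus D$. Its source is in $D'$. Its two ends lie on the same side of every previously matched arrow at that node, so they belong to the same inequality. That inequality has not been dropped, because its left side has always contained the target, as a letter or inside a gap. We may therefore apply Match along all these arrows. Dropping the inequalities with empty left side then gives $\Phi(D')$.

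During this passage there are at most $3B+m$ gaps, $2B+m$ inequalities, and $B$ letters on left sides. The weight is at most $6B+2m\le8B$. ∎

## Appendix C. The proof of Lemma 4.3

**Lemma 4.3.** *Every context-free language of $t$-words is equivalent to a finite union of languages of $t$-patterns, each with at most $4k$ variables. The patterns are computable in elementary time.*

*Proof.* Let $L$ be the language, and renumber its blocks $1,\dots,r$. If $r=1$, use one unlinked variable, with language $L{\downarrow}$ for an output block and $L{\uparrow}$ for an input block. Assume now that $r\ge2$.

*Recording the blocks.* Take a grammar for $L$ with start symbol $S$ and rules $A\to BC$ or $A\to a$, where $a\in\Sigma\cup\{\#,\epsilon\}$. Introduce nonterminals $A_{ij}$ for $1\le i\le j\le r$, with the following rules:

- $A_{ij}\to B_{il}C_{lj}$, for each rule $A\to BC$ and each $l\in[i,j]$;
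- $A_{ii}\to a$, for each rule $A\to a$ with $a\ne\#$;
- $A_{i,i+1}\to\#$, for each rule $A\to\#$.

Then $S_{1r}$ generates $L$. In a derivation from $S_{1r}$, the factor generated by $A_{ij}$ starts in block $i$ and ends in block $j$.

*Closing the parts within one block.* Replace the language of each $A_{ii}$ by its downward closure if $i$ is an output block, and by its upward closure in $\Sigma^*$ otherwise. From now on, $A_{ii}$ stands for this regular language, given by Theorem 1.1. The language now generated contains $L$, and each of its words is below a word of $L$ for $\sqsubseteq_t$. It is therefore equivalent to $L$.

*Extracting the links.* Let $i<j$. Call a rule for $A_{ij}$ *linear* if it is binary with $l=i$ or $l=j$. Call its other rules *exit rules*. A derivation from a nonterminal $U$ with indices $ij$ applies linear rules until it reaches some $V$ with the same indices, and then applies an exit rule.

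Let $R_{UV}$ be the set of pairs $(u,w^R)$ such that linear rules derive $uVw$ from $U$. This relation is recognized by an automaton whose states are the nonterminals with indices $ij$, and whose transitions carry sets $K\times\{\epsilon\}$ or $\{\epsilon\}\times K^R$ with $K$ regular. So $R_{UV}$ is rational.

The language of $U$ is the union, over all $V$ and all exit rules of $V$, of the sets
$$\{uzw:(u,w^R)\in R_{UV},\ z\in H\}.$$
Here $H$ is $\{\#\}$, or the product of the languages of $B_{il}$ and $C_{lj}$ with $i<l<j$, according to the exit rule.

Unfold this description by induction on $j-i$. For $S_{1r}$, we obtain a finite union of expressions with $2r-3$ links each. They have at most $4k$ variables, and they satisfy the definition of a pattern except possibly for (L1).

*Closing the links between blocks of the same kind.* Consider a link with relation $R$ that violates (L1). The language $P=\{u\#w:(u,w^R)\in R\}$ is context-free.

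If both ends are in output blocks, replace the constraint by $u\#w\in P{\downarrow}$. If both are in input blocks, replace it by $u\#w\in P{\uparrow}$. In both cases $u,w$ still range over $\Sigma^*$. Since $u\#w\preceq u'\#w'$ holds exactly when $u\preceq u'$ and $w\preceq w'$, the resulting language is equivalent to the previous one.

By Theorem 1.1, the new constraint is a regular subset of $\Sigma^*\#\Sigma^*$. Cutting an automaton for it at its $\#$-transitions expresses it as a finite union of sets $K\#K'$ with $K,K'$ regular. For each member of this union, replace the link by two unlinked variables with languages $K$ and $K'$.

Doing this for all links that violate (L1) gives the required patterns. The construction applies Theorem 1.1 in two rounds, and all unions have elementary size. It therefore runs in elementary time. ∎
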